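\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\tri{\mathcal{T}}
\def\eps{\varepsilon}

\begin{document}

\title{Angle structures and least squares}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Luo and Tillmann used a generalised Euler characteristic on the solutions of the normal surface equations to determine which ideal triangulations carry a generalised angle structure, a semi--angle structure or an angle structure. This paper derives all three criteria from one observation: if the angles minimise the sum of the squared edge curvatures, then these curvatures are the edge weights of a solution from which the minimum can be read off. Neither Farkas's lemma nor the Kang--Rubinstein basis theorem is needed. The argument also applies to pseudo--manifolds with prescribed areas and curvatures, where it gives an exact criterion for areas of arbitrary sign.
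\end{abstract}

\maketitle


\section{Introduction}
\label{sec:intro}

Fix an ideal triangulation $\tri,$ with $t$ tetrahedra, of the interior $M$ of a compact 3--manifold having $v\ge 1$ boundary components. Luo and Tillmann \cite{LT}, building on work of Kang and Rubinstein \cite{KR2}, showed that normal surface theory decides whether $(M;\tri)$ carries an angle structure. This paper gives a short, self--contained proof of their results.

The structures in question go back to Casson (see \cite{La}) and Rivin \cite{Ri}. Label the six edges of every tetrahedron with real numbers, called angles. The labelling is a \emph{generalised angle structure} if the three angles at any vertex of a tetrahedron add up to $\pi,$ and those surrounding any edge of $\tri$ add up to $2\pi.$ It is a \emph{semi--angle structure} if in addition no angle is negative, and an \emph{angle structure} if every angle is positive.

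\begin{theorem}[Casson, Luo--Tillmann]\label{thm:gen}
A generalised angle structure on $(M;\tri)$ exists if and only if the boundary consists of tori and Klein bottles. In that case these structures form an affine space of dimension $t+v.$
\end{theorem}

The other two criteria need some notation, explained fully in Section \ref{sec:prelim}. Let $C$ be the space of real solutions of the normal surface equations, and $\chi^*$ the generalised Euler characteristic, a linear function on $C.$ Write $C^+$ for the set of solutions with no negative quadrilateral coordinate, and $|s|$ for the sum of the quadrilateral coordinates of $s.$ The solutions whose coordinates are all non--negative and add up to one form a polytope $PC\subset C^+.$ Its vertices are the \emph{vertex solutions}.

\begin{theorem}[Luo--Tillmann]\label{thm:semi}
If the boundary consists of tori and Klein bottles, then these conditions are equivalent:
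\begin{enumerate}
\item there is a semi--angle structure on $(M;\tri),$
\item $\chi^*\le 0$ on $C^+,$
\item $\chi^*\le 0$ on $PC,$
\item $\chi^*(V)\le 0$ for every vertex solution $V.$
\end{enumerate}
\end{theorem}

\begin{theorem}[Luo--Tillmann]\label{thm:strict}
If the boundary consists of tori and Klein bottles, then these conditions are equivalent:
\begin{enumerate}
\item there is an angle structure on $(M;\tri),$
\item $\chi^*(s)<0$ for every $s\in C^+$ with $|s|>0,$
\item $\chi^*(s)<0$ for every $s\in PC$ with $|s|>0,$
\item $\chi^*(V)<0$ for every vertex solution $V$ with $|V|>0.$
\end{enumerate}
When they hold, the angle structures form the interior of a convex polytope of dimension $t+v,$ which is rational in units of $\pi.$
\end{theorem}

The three existence statements are the cases of very negative, zero and small positive $\eps$ in the following result.

\begin{theorem}\label{thm:eps}
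Suppose that the boundary consists of tori and Klein bottles, and let $\eps\le\pi/3.$ A generalised angle structure with all angles at least $\eps$ exists if and only if $\pi\chi^*(V)+\eps|V|\le 0$ for every vertex solution $V$ with $|V|>0.$
\end{theorem}

To prove it, we drop the edge equations and minimise the sum of the squares of their errors. The errors at a minimum are the edge weights of an explicit $s\in C^+,$ and the Gau\ss--Bonnet formula shows that the minimum value is $2(\pi\chi^*(s)+\eps|s|).$ The hypothesis then forces the errors to vanish.

\begin{remark}
The proof in \cite{LT} rests on three versions of Farkas's lemma and on the theorem of Kang and Rubinstein \cite{KR1} that the tetrahedral and edge solutions form a basis of $C.$ For pseudo--manifolds it also needs a second dual system and a comparison of the two dual cones. Later papers such as \cite{HRS, GJZ} quote the result or follow the same route. Apart from elementary linear algebra and calculus, the present proof uses only that a polytope is the convex hull of its vertices.

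Several ingredients are known. The Gau\ss--Bonnet argument for necessity is due to Casson and Rivin; see also \cite[Lemma 15]{LT}. Edge weights appear as functionals on $C$ in \cite{KR1}, and the solution in Lemma \ref{lem:fill} is a combination of tetrahedral and edge solutions, written in coordinates. The dimension count goes back to Neumann and Zagier \cite{NZ}; compare Section 3 of \cite{FG} and of \cite{Lu}. A common lower bound for the angles is used in Rivin's linear programs \cite{Ri}. The sum of squared curvatures, as a function of a circle packing metric, is the combinatorial Calabi energy \cite{Ge}. Lastly, taking a nearest point is the classical way to separate a point from a convex set. The contribution here is to read that nearest point as a solution of the normal surface equations, which reduces the duality to the computation of one derivative.
\end{remark}


\subsection*{Outline of the paper}

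Section \ref{sec:prelim} contains the definitions and three short lemmas, and Section \ref{sec:proofs} the proofs of the theorems above. Section \ref{sec:pseudo} applies the same argument to pseudo--manifolds, recovering and sharpening Propositions 16--18 and Corollaries 19 and 20 of \cite{LT}.


\section{Preliminaries}
\label{sec:prelim}

\subsection{Triangulations}

Take $t$ disjoint tetrahedra and glue some of their faces in pairs by affine isomorphisms. The result is a \emph{pseudo--manifold} $K$ with triangulation $\tri.$ An edge of a tetrahedron before gluing will be called a \emph{wedge}. The face pairings generate equivalence relations on the wedges and on the vertices of the tetrahedra, whose classes are the $n$ edges and the $v$ vertices of $\tri.$ The number of wedges in an edge $e$ is $\deg e.$ For an ideal triangulation of $M,$ all faces are paired, $M$ is the complement of the vertices in $K,$ and the vertex links are copies of the boundary components.

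The letters $a,b,c,d$ always denote the vertices of one tetrahedron before gluing, in any order. If $z$ is a function on the edges of $\tri,$ then $z_{ab}$ is its value on the edge containing the wedge $ab.$


\subsection{Compatibility equations}

A tetrahedron contains four normal triangle types, one cutting off each vertex, and three normal quadrilateral types $q=ab|cd,$ each separating a wedge $ab$ from the opposite wedge $cd.$ A vector $s\in\RR^{7t}$ has a coordinate $y_a$ for each triangle type and a coordinate $x_q$ for each quadrilateral type. Its \emph{arc number} at the corner $a$ of the face $abc$ is
\begin{equation*}
y_a+x_{ad|bc}.
\end{equation*}
The \emph{compatibility equations} require paired faces to have equal arc numbers at corresponding corners. Their solution space is $C.$ For any pseudo--manifold, $C^+,$ $PC,$ the vertex solutions and $|s|=\sum_q x_q$ are defined as in the introduction.

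The link of a vertex $u$ of $\tri$ gives a solution $L_u,$ with $y_a=1$ if $a$ represents $u$ and all other coordinates zero.

\begin{lemma}\label{lem:links}
A solution whose quadrilateral coordinates vanish is a linear combination of the $L_u.$ Up to such a combination, every $s\in C^+$ is a non--negative combination of vertex solutions $V$ with $|V|>0.$
\end{lemma}

\begin{proof}
If all $x_q$ vanish, the equations say that $y_a$ depends only on the vertex of $\tri$ represented by $a.$ This is the first claim. For the second, adding a large multiple of $\sum_u L_u$ to $s$ makes all coordinates non--negative. The result is a non--negative combination of vertex solutions, and the first claim applies to those with $|V|=0.$
\end{proof}


\subsection{Edge weights}

The \emph{weight} of $s\in C$ on a wedge $ab$ is the sum of the coordinates of the disc types meeting it, namely $y_a+y_b+x_{ad|bc}+x_{ac|bd}.$ This is the sum of the arc numbers at $a$ and $b$ in either face containing $ab.$ Hence all wedges in an edge $e$ have the same weight, denoted by $w_e.$

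For a function $z$ on the edges and $q=ab|cd,$ put $z(q)=z_{ab}+z_{cd}.$

\begin{lemma}\label{lem:fill}
Let $z$ be any real function on the edges of $\tri.$ In each tetrahedron, let $h$ be the largest of the three numbers $z(q),$ and set
\begin{equation*}
x_q=\tfrac12\big(h-z(q)\big),\qquad y_a=\tfrac12\big(z_{ab}+z_{ac}+z_{ad}-h\big).
\end{equation*}
This defines a solution $s(z)\in C^+$ with edge weights $z.$
\end{lemma}

\begin{proof}
The arc number $y_a+x_{ad|bc}=\frac12(z_{ab}+z_{ac}-z_{bc})$ involves only the sides of the face $abc,$ so the compatibility equations hold. The arc numbers at $a$ and $b$ add up to $z_{ab},$ and $x_q\ge0$ by the choice of $h.$
\end{proof}


\subsection{Generalised Euler characteristic function}

Following \cite{LT}, give a disc type with corners on the edges $e_1,\dots,e_k,$ and with $\ell$ sides in unpaired faces, the value
\begin{equation}\label{eq:chidef}
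\frac1{\deg e_1}+\dots+\frac1{\deg e_k}-\frac{k-2+\ell}{2},
\end{equation}
and let $\chi^*$ be the linear extension to $\RR^{7t}.$

From here until Section \ref{sec:pseudo}, $\tri$ is an ideal triangulation of $M,$ so $\ell=0.$ For $s\in C,$ each of the $\deg e$ wedges in $e$ contributes $w_e/\deg e,$ and therefore
\begin{equation}\label{eq:chi}
\chi^*(s)=\sum_e w_e-\frac12\sum_a y_a-\sum_q x_q,
\end{equation}
the sums running over all edges, triangle types and quadrilateral types. In particular, $\chi^*(L_u)$ is the number of vertices of the link of $u$ minus half its number of triangles, which is its Euler characteristic. So the boundary consists of tori and Klein bottles exactly when $\chi^*(L_u)=0$ for all $u.$


\subsection{Angle assignments and curvature}

In a labelled tetrahedron, adding the angle sums at $a$ and $b$ and subtracting those at $c$ and $d$ gives twice the difference of the angles at $ab$ and $cd.$ If all four sums are $\pi,$ these two wedges thus have a common angle $\alpha(q),$ where $q=ab|cd.$

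Accordingly, an \emph{angle assignment} is a real function $\alpha$ on the quadrilateral types whose three values in each tetrahedron add up to $\pi.$ Its \emph{curvature} $\kappa_\alpha(e)$ is $2\pi$ minus the sum of the angles of the wedges in $e.$ The generalised angle structures are the assignments with $\kappa_\alpha=0.$

\begin{lemma}[Gau\ss--Bonnet formula]\label{lem:GB}
Every angle assignment $\alpha$ and every $s\in C$ satisfy
\begin{equation*}
2\pi\chi^*(s)=\sum_e\kappa_\alpha(e)\,w_e-2\sum_q\alpha(q)\,x_q.
\end{equation*}
\end{lemma}

\begin{proof}
Give each corner of a disc type the angle of the wedge on which it lies. A triangle has angle sum $\pi,$ and a quadrilateral $q$ has angle sum $2\pi-2\alpha(q).$ Adding all corner angles with the multiplicities $s,$ first by edges and then by discs, gives
\begin{equation*}
\sum_e\big(2\pi-\kappa_\alpha(e)\big)w_e=\pi\sum_a y_a+\sum_q\big(2\pi-2\alpha(q)\big)x_q.
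\end{equation*}
Now apply \eqref{eq:chi}.
\end{proof}


\section{Proofs of Theorems \ref{thm:gen}--\ref{thm:eps}}
\label{sec:proofs}

By Lemma \ref{lem:GB}, a generalised angle structure $\alpha$ satisfies
\begin{equation}\label{eq:flat}
\pi\chi^*(s)=-\sum_q\alpha(q)\,x_q\qquad\text{for all } s\in C.
\end{equation}


\subsection*{Proof of Theorem \ref{thm:eps}}

Necessity is immediate from \eqref{eq:flat}. For sufficiency, note that the angle assignments with all values at least $\eps$ form a compact set, which contains the constant $\pi/3.$ Let $\alpha$ minimise
\begin{equation*}
E(\alpha)=\sum_e\kappa_\alpha(e)^2
\end{equation*}
on this set. Put $z=\kappa_\alpha,$ and let $s=s(z)\in C^+$ be given by Lemma \ref{lem:fill}. We claim that
\begin{equation}\label{eq:slack}
\alpha(q)=\eps\quad\text{whenever}\quad x_q>0.
\end{equation}
Suppose that $x_q>0$ and $\alpha(q)>\eps.$ Choose $q'$ in the same tetrahedron with $z(q')=h,$ and transfer a small amount of angle from $q$ to $q'.$ All angles remain at least $\eps.$ Since $\partial E/\partial\alpha(q)=-2z(q),$ and likewise for $q',$ the rate of change of $E$ is $2z(q)-2z(q')=-4x_q<0.$ This contradicts minimality and proves the claim.

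The edge weights of $s$ are the curvatures, so Lemma \ref{lem:GB} and \eqref{eq:slack} give
\begin{equation*}
E(\alpha)=2\big(\pi\chi^*(s)+\eps|s|\big).
\end{equation*}
The right hand side is a linear function of $s.$ It vanishes on each $L_u,$ and by hypothesis it is non--positive on the vertex solutions with $|V|>0.$ By Lemma \ref{lem:links} it is non--positive on $C^+.$ Hence $E(\alpha)=0,$ and $\alpha$ is a generalised angle structure.\qed


\subsection*{Proof of Theorem \ref{thm:gen}}

Necessity is \eqref{eq:flat} with $s=L_u.$ For sufficiency, apply Theorem \ref{thm:eps} with $\eps$ so negative that its finitely many inequalities hold.

The angle assignments form an affine space of dimension $2t,$ and the generalised angle structures are a fibre of the affine map $\alpha\mapsto\kappa_\alpha\in\RR^n.$ Transferring a unit of angle from $q$ to $q'$ within a tetrahedron changes the inner product $z\cdot\kappa_\alpha$ by $z(q)-z(q').$ So $z$ is orthogonal to the image of the linear part exactly when the three numbers $z(q)$ agree in every tetrahedron. In that case $s(z)$ has no quadrilaterals, and Lemma \ref{lem:links} gives a function $\lambda$ on the vertices of $\tri$ with $z_{ab}=\lambda_a+\lambda_b.$ Conversely, every $\lambda$ gives such a $z,$ and is determined by it, since $2\lambda_a=z_{ab}+z_{ac}-z_{bc}.$ The linear part therefore has rank $n-v,$ and non--empty fibres have dimension $2t-n+v.$ Finally $n=t,$ because \eqref{eq:chi} gives $0=\chi^*(\sum_uL_u)=2n-2t.$\qed


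\subsection*{Proofs of Theorems \ref{thm:semi} and \ref{thm:strict}}

In both theorems, $(1)\Rightarrow(2)$ follows from \eqref{eq:flat}, and $(2)\Rightarrow(3)\Rightarrow(4)$ by restriction. The implication $(4)\Rightarrow(1)$ is Theorem \ref{thm:eps}, with $\eps=0$ for semi--angle structures and with a sufficiently small $\eps>0$ for angle structures.

The semi--angle structures form a bounded set defined by linear conditions which are rational in units of $\pi,$ and hence a rational polytope. If an angle structure exists, then none of the inequalities $\alpha(q)\ge0$ is an equality throughout this polytope. It then has the full dimension $t+v,$ and its interior is the set on which all the inequalities are strict.\qed


\section{Angle structures for pseudo--manifolds}
\label{sec:pseudo}

Now let $(K;\tri)$ be any pseudo--manifold, possibly with unpaired faces. The prescribed area--curvature problem of \cite{LT} is recalled in Section \ref{subsec:wedges} and its solution is stated in Section \ref{subsec:results}. Section \ref{subsec:proof} reduces the proof to the argument above, and Section \ref{subsec:example} gives an example.


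\subsection{Areas and curvatures}
\label{subsec:wedges}

The face pairings arrange the wedges of an edge $e$ either in a cycle or in a chain. In the second case $e$ is a \emph{boundary edge}, and it occurs exactly twice as a side of an unpaired face. Put $\Theta_e=\pi$ for boundary edges and $\Theta_e=2\pi$ for the others.

Prescribe a number $A_a$ for each triangle type and a number $\kappa(e)$ for each edge. A \emph{generalised angle structure with area--curvature $(A,\kappa)$} is a real function $\theta$ on the wedges which satisfies
\begin{equation}\label{eq:area}
\theta_{ab}+\theta_{ac}+\theta_{ad}=\pi+A_a
\end{equation}
at every vertex of every tetrahedron, and whose sum over the wedges in each edge $e$ is $\Theta_e-\kappa(e).$ It is a \emph{semi--angle structure} if $\theta\ge0,$ and an \emph{angle structure} if $\theta>0.$ For $s\in C,$ Luo and Tillmann consider
\begin{equation*}
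\chi^{(A,\kappa)}(s)=\frac1{2\pi}\Big(\sum_aA_a\,y_a+\sum_e\kappa(e)\,w_e\Big).
\end{equation*}
(They express $w_e$ as twice the coefficient of the edge solution at $e.$) We add a term for the quadrilaterals. For $q=ab|cd$ let $\mu(q)=\min(A_a+A_b,\,A_c+A_d),$ and define
\begin{equation*}
\psi(s)=\chi^*(s)-\chi^{(A,\kappa)}(s)-\frac1{2\pi}\sum_q\mu(q)\,x_q.
\end{equation*}


\subsection{Necessary and sufficient conditions}
\label{subsec:results}

All structures below are understood to have area--curvature $(A,\kappa).$

\begin{theorem}\label{thm:pseudo}
For every pseudo--manifold $(K;\tri)$ and every pair $(A,\kappa)$:
\begin{enumerate}
\item A generalised angle structure exists if and only if $\chi^*(L_u)=\chi^{(A,\kappa)}(L_u)$ for every vertex $u.$ These structures then form an affine space of dimension $2t-n+v.$
\item A semi--angle structure exists if and only if $\psi(s)\le0$ for all $s\in C^+.$
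\item An angle structure exists if and only if $\psi(s)<0$ for all $s\in C^+$ with $|s|>0.$
\end{enumerate}
In $(2)$ and $(3),$ one may replace $C^+$ by $PC$ or by the set of vertex solutions, provided that the condition in $(1)$ is imposed as well.
\end{theorem}

Part (1) is Proposition 16 of \cite{LT}, which is phrased with the Euler characteristic of the link in place of $\chi^*(L_u).$ The two numbers agree unless an edge is identified with itself in reverse. Such an edge gives one vertex of the link which $\chi^*$ counts twice, and $\chi^*(L_u)$ is then the correct quantity.

If $A=0,$ then $\psi=\chi^*-\chi^{(0,\kappa)},$ and the rest of the theorem becomes Corollaries 19 and 20 of \cite{LT}. Propositions 17 and 18 of that paper are the two halves of the next statement.

\begin{corollary}[Luo--Tillmann]\label{cor:signs}
Consider the condition that $\chi^*\le\chi^{(A,\kappa)}$ on $C^+$ (respectively, that $\chi^*(s)<\chi^{(A,\kappa)}(s)$ for all $s\in C^+$ with $|s|>0$). For the existence of a semi--angle structure (respectively, an angle structure), it is necessary if $A\le0$ and sufficient if $A\ge0.$
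\end{corollary}

\begin{proof}
If $A\le0,$ then $\mu\le0,$ so $\chi^*-\chi^{(A,\kappa)}\le\psi$ on $C^+.$ If $A\ge0,$ these inequalities are reversed.
\end{proof}


\subsection{Proof of Theorem \ref{thm:pseudo}}
\label{subsec:proof}

We first return to three variables per tetrahedron. Adding the equations \eqref{eq:area} at $a$ and $b$ and subtracting those at $c$ and $d$ gives $2\theta_{ab}-A_a-A_b=2\theta_{cd}-A_c-A_d.$ So each solution of \eqref{eq:area} has the form
\begin{equation}\label{eq:shift}
\theta_{ab}=\alpha(q)+\tfrac12\big(A_a+A_b-\mu(q)\big),\qquad q=ab|cd,
\end{equation}
for a unique function $\alpha$ on the quadrilateral types. Substitution shows that \eqref{eq:shift} solves \eqref{eq:area} exactly when the three values of $\alpha$ in each tetrahedron $\sigma$ add up to
\begin{equation*}
r_\sigma=\pi+\frac12\sum_{q\subset\sigma}\mu(q)-\frac12\sum_{a\in\sigma}A_a.
\end{equation*}
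Such functions $\alpha$ now play the role of angle assignments. The choice of $\mu$ makes $\alpha(q)=\min(\theta_{ab},\theta_{cd}),$ so $\alpha$ and $\theta$ have the same smallest value. Let $\rho_\alpha(e)$ be $\Theta_e-\kappa(e)$ minus the sum of $\theta$ over the wedges in $e.$ The structures sought correspond to the assignments with $\rho_\alpha=0.$

The counterpart of Lemma \ref{lem:GB} is that, for all assignments $\alpha$ and all $s\in C,$
\begin{equation}\label{eq:GB2}
2\pi\psi(s)=\sum_e\rho_\alpha(e)\,w_e-2\sum_q\alpha(q)\,x_q.
\end{equation}
To see this, note that the arc numbers of a face add up to half the sum of the weights of its sides. Their total over the unpaired faces is thus the sum of the weights of the boundary edges, and \eqref{eq:chidef} gives
\begin{equation*}
2\pi\chi^*(s)=\sum_e\Theta_e\,w_e-\pi\sum_ay_a-2\pi\sum_qx_q.
\end{equation*}
The quadrilateral $q=ab|cd$ has angle sum $2\pi+A_a+A_b-2\theta_{ab}=2\pi+\mu(q)-2\alpha(q).$ Adding corner angles by edges and by discs therefore gives
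\begin{equation*}
\sum_e\big(\Theta_e-\kappa(e)-\rho_\alpha(e)\big)w_e=\sum_a(\pi+A_a)y_a+\sum_q\big(2\pi+\mu(q)-2\alpha(q)\big)x_q.
\end{equation*}
The last two equations yield \eqref{eq:GB2}. Taking $\rho_\alpha=0$ shows that all the conditions in the theorem are necessary.

For sufficiency, let $s_\sigma$ have quadrilateral coordinates $1$ and triangle coordinates $-1$ in $\sigma,$ and all other coordinates zero. Its arc numbers vanish, so it lies in $C^+$ and has zero weights. By \eqref{eq:GB2}, $\pi\psi(s_\sigma)=-r_\sigma.$

The condition in (1) says that $\psi(L_u)=0$ for all $u.$ It also follows from either condition on $C^+,$ applied to $s_\sigma+\lambda L_u$ for all $\lambda\in\RR,$ so it holds in every case. Choose $\eps$ such that $\pi\psi(V)+\eps|V|\le0$ for all vertex solutions with $|V|>0.$ A very negative $\eps$ will do in (1), $\eps=0$ in (2), and a small $\eps>0$ in (3). Lemma \ref{lem:links} gives
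\begin{equation}\label{eq:bound}
\pi\psi(s)+\eps|s|\le0\qquad\text{for all } s\in C^+.
\end{equation}
For $s=s_\sigma$ this reads $3\eps\le r_\sigma.$ The compact set of assignments with all values at least $\eps$ is therefore non--empty. Let $\alpha$ minimise $\sum_e\rho_\alpha(e)^2$ on it, and put $s=s(\rho_\alpha).$ By \eqref{eq:shift}, $\rho_\alpha$ has the same partial derivatives as the curvature $\kappa_\alpha$ of Section \ref{sec:prelim}, so the transfer of angle used before proves \eqref{eq:slack} again. Now \eqref{eq:GB2} and \eqref{eq:bound} give
\begin{equation*}
\sum_e\rho_\alpha(e)^2=2\big(\pi\psi(s)+\eps|s|\big)\le0.
\end{equation*}
Hence $\theta$ has area--curvature $(A,\kappa)$ and all its values are at least $\eps.$ The computation of the dimension $2t-n+v$ in the proof of Theorem \ref{thm:gen} used only the linear part of the map and Lemmas \ref{lem:links} and \ref{lem:fill}, so it applies to $\alpha\mapsto\rho_\alpha$ as well.\qed


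\subsection{Example}
\label{subsec:example}

The effect of the term $\mu$ can be seen in the example of \cite[Section 4.6]{LT}. It has one tetrahedron, with face pairings $130\to132$ and $201\to203.$ The wedges $02$ and $13$ are edges of degree one, and the other four form a third edge. Modulo the vertex links, $C^+$ consists of the non--negative combinations of $T=(02|13)$ and $R=(01|23)+(03|12).$ These have weights $(0,0,1)$ and $(2,2,1),$ so $\chi^*(T)=0$ and $\chi^*(R)=3.$

Prescribe the constants $A=\frac32\beta-\pi$ and $\kappa=2\pi-\beta,$ where $\beta\in\RR.$ Then $\psi$ vanishes on the links, and $2\pi(\chi^*-\chi^{(A,\kappa)})$ takes the values $\beta-2\pi$ on $T$ and $5\beta-4\pi$ on $R.$ The strict condition in Corollary \ref{cor:signs} thus holds exactly for $\beta<4\pi/5.$ On the other hand, $\mu=3\beta-2\pi$ gives
\begin{equation*}
2\pi\psi(T)=-2\beta,\qquad 2\pi\psi(R)=-\beta.
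\end{equation*}
So a semi--angle structure exists exactly for $\beta\ge0,$ and an angle structure exactly for $\beta>0.$

The case $\beta=0$ shows that, for fixed $A\le0,$ the strict condition in Corollary \ref{cor:signs} need not be sufficient even when a semi--angle structure exists. The converse stated in \cite[Theorem 1.1]{GJZ} therefore requires a further hypothesis if $A$ is to be kept fixed.


\end{document}
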